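\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diverge}{div}
\newcommand{\ls}{\lesssim}
\newcommand{\dt}{\partial_t}
\newcommand{\na}{\nabla_\ast}
\newcommand{\rj}{\llbracket\rho\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}

\title[The viscous surface-internal wave problem]{The viscous surface-internal wave problem:\\ critical instability and the complete stability criterion}
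\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two horizontally periodic layers of viscous incompressible fluid under gravity, bounded by a flat bottom and a free upper surface. For all densities and all surface tension coefficients $\sigma_\pm\ge0$, we prove that the flat equilibrium is nonlinearly unstable if and only if the upper fluid is heavier and the interfacial coefficient satisfies $\sigma_-\le\sigma_c$. This decides the two critical regimes left open by Wang and Tice. At $\sigma_-=\sigma_c$ there is no growing mode, and perturbations of size $\iota$ escape in a time of order $\iota^{-2}$, whose leading coefficient we compute. In the whole unstable range, the small data that do not escape form a Lipschitz graph of explicit positive codimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem in Eulerian coordinates}

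Let $\mathrm{T}^2=(\mathbb{R}/2\pi L_1\mathbb{Z})\times(\mathbb{R}/2\pi L_2\mathbb{Z})$ and $b>0$. We consider two immiscible fluids, with constant densities $\rho_\pm>0$ and viscosities $\mu_\pm>0$, in the subsets
\[
\Omega_+(t)=\{\eta_-(t,y')<y_3<1+\eta_+(t,y')\},\qquad \Omega_-(t)=\{-b<y_3<\eta_-(t,y')\}
\]
of $\mathrm{T}^2\times\mathbb{R}$. A prime on a vector denotes its horizontal part. With $z_+=1$ and $z_-=0$, the free surfaces are $\Gamma_\pm(t)=\{y_3=z_\pm+\eta_\pm\}$. They carry surface tension coefficients $\sigma_\pm\ge0$, which may vanish independently of each other.

To treat the two surfaces together, we set
\[
\rj=\rho_+-\rho_-,\qquad \varrho_+=\rho_+,\qquad \varrho_-=-\rj,
\]
and we write $\{f\}=f_+$ on the upper surface and $\{f\}=f_--f_+$ on the interface. Subscripts $\pm$ are dropped when no confusion can result. After the hydrostatic pressure is subtracted, the velocity $v$ and the pressure $\tilde p$ satisfy (see \cite{WT})
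\begin{equation}\label{euler}
\left\{\begin{array}{ll}
\rho(\dt v+v\cdot\nabla v)-\mu\Delta v+\nabla\tilde p=0,\quad \diverge v=0&\text{in }\Omega_\pm(t)\\
\{\tilde pI-\mu\bD v\}n=(g\varrho\eta-\sigma H(\eta))n&\text{on }\Gamma_\pm(t)\\
\dt\eta=v_3-v'\cdot\na\eta&\text{on }\Gamma_\pm(t)\\
v_+=v_-\ \text{ on }\Gamma_-(t),\qquad v_-=0\ \text{ on }\{y_3=-b\}.
\end{array}\right.
\end{equation}
Here $g>0$ is the gravitational constant, $\bD v=\nabla v+\nabla v^T$, $n$ is the upward unit normal, an asterisk marks horizontal operators, and
\begin{equation}\label{curv}
H(\eta)=\Delta_\ast\eta+\mathcal{R}(\eta),\qquad \mathcal{R}(\eta)=\diverge_\ast\phi(\na\eta),\qquad \phi(q)=\frac{q}{\sqrt{1+|q|^2}}-q.
\end{equation}
The averages of $\eta_\pm$ are conserved. Our subject is the stability of the equilibrium $v=0$, $\eta_\pm=0$.

\subsection{Reformulation in a fixed domain}\label{reform}

Let $\Omega_+=\mathrm{T}^2\times(0,1)$, $\Omega_-=\mathrm{T}^2\times(-b,0)$ and $\Sigma_\pm=\{x_3=z_\pm\}$. We write ${}_0H^1$ for the functions in $H^1(\mathrm{T}^2\times(-b,1))$ that vanish at $x_3=-b$. Functions are expanded as $f=\sum\hat f(\xi)e^{i\xi\cdot x'}$ over $\xi\in L_1^{-1}\mathbb{Z}\times L_2^{-1}\mathbb{Z}$, and throughout the paper
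\[
k=1+|\xi|.
\]

We parametrize $\Gamma_\pm(t)$ by $x'\mapsto(x',z_\pm)+\zeta_\pm(t,x')$. A surface with $\sigma_\pm>0$ is parametrized as a graph, so that $\zeta_\pm=\eta_\pm e_3$. A surface with $\sigma_\pm=0$ is parametrized by its fluid particles. Accordingly we put
\[
(\pi_\pm,r_\pm)=(e_3\otimes e_3,\,2)\ \text{ if }\sigma_\pm>0,\qquad (\pi_\pm,r_\pm)=(I,\,3/2)\ \text{ if }\sigma_\pm=0.
\]
In both cases $\zeta=\pi\zeta$ and $\eta(x'+\zeta'(x'))=\zeta_3(x')$.

Fix a real even function $\chi\in C_c^\infty(\mathbb{R})$, equal to $1$ near $0$ and supported in $\{|x_3|<\min(1,b)/2\}$, and define
\[
\bar\zeta(x)=\sum_\pm\sum_\xi\chi(k(x_3-z_\pm))\hat\zeta_\pm(\xi)e^{i\xi\cdot x'},\qquad \Theta=x+\bar\zeta,\qquad \cA=(\nabla\Theta)^{-T},\qquad J=\det\nabla\Theta.
\]
If $\|\nabla\bar\zeta\|_{L^\infty}<1$, then $\Theta$ maps $\Omega_\pm$ diffeomorphically onto $\Omega_\pm(t)$. For $u=v\circ\Theta$ and $p=\tilde p\circ\Theta$, problem \eqref{euler} becomes
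\begin{equation}\label{fixed}
\left\{\begin{array}{ll}
\rho(\dt u+(u-\dt\bar\zeta)\cdot\nabla_\cA u)-\mu\Delta_\cA u+\nabla_\cA p=0,\quad\diverge_\cA u=0&\text{in }\Omega_\pm\\
\{pI-\mu\bD_\cA u\}n=(g\varrho\zeta_3-\sigma H(\zeta_3))n&\text{on }\Sigma_\pm\\
\dt\zeta=u&\text{on }\Sigma_\pm\text{ if }\sigma_\pm=0\\
\dt\zeta=(u_3-u'\cdot\na\zeta_3)e_3&\text{on }\Sigma_\pm\text{ if }\sigma_\pm>0,
\end{array}\right.
\end{equation}
with $u(t)\in{}_0H^1$. Here $n=\cA e_3/|\cA e_3|$, and the subscript $\cA$ means that $\partial_i$ is replaced by $\cA_{ij}\partial_j$.

Fix any real number $s>1$. Let $H^{s,j}$ be the space of $f$ with $(1-\Delta_\ast)^{s/2}f\in H^j(\Omega_\pm)$. By a \emph{solution} on $[0,T]$ we mean a solution of \eqref{fixed} with $\|\nabla\bar\zeta\|_{L^\infty}<1$ and
\[
u\in L^2_tH^{s,2}\cap H^1_tH^{s,0},\quad\nabla p\in L^2_tH^{s,0},\quad\zeta_\pm\in H^1_tH^{s+3/2},\quad\sigma_\pm\zeta_\pm\in L^2_tH^{s+5/2}.
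\]
To make the phase space linear, we replace $u$ by $w=u-\cB\diverge u$, where $\cB$ is the right inverse of the divergence given in Lemma \ref{Blemma}. The phase space is
\[
Z=\{U=(w,\zeta_+,\zeta_-)\mid w\in H^{s,1}\cap{}_0H^1,\ \diverge w=0,\ \zeta_\pm=\pi_\pm\zeta_\pm\in H^{s+r_\pm}(\mathrm{T}^2)\},
\]
with the norm $\|\cdot\|$ fixed in \eqref{norms}. For small $\zeta$, Lemma \ref{constraint} shows that $u\mapsto w$ is an isomorphism from the fields with $\diverge_\cA u=0$ onto those with $\diverge w=0$. So a neighborhood of $0$ in $Z$ represents all small initial data. No compatibility condition on the initial stress is needed.

\subsection{Main results}

The linearized restoring force on $\Sigma_\pm$ is the Fourier multiplier
\[
\gamma_\pm(\xi)=g\varrho_\pm+\sigma_\pm|\xi|^2.
\]
When $\rj>0$, the symbol $\gamma_-$ is positive at every nonzero frequency exactly when $\sigma_-$ exceeds
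\[
\sigma_c=g\rj L^2,\qquad L=\max\{L_1,L_2\}.
\]
Wang, Tice and Kim \cite{WTK} and Wang and Tice \cite{WT} studied \eqref{euler} when $\sigma_\pm$ are both positive or both zero. The first paper proves stability when $\gamma_-$ is positive at all nonzero frequencies. The second proves instability when $\rj>0$ and $\sigma_-<\sigma_c$. The introduction of \cite{WT} leaves two regimes open: $\rj>0$ with $\sigma_-=\sigma_c$, and $\rj=\sigma_\pm=0$. Our first theorem decides these regimes and removes the restriction on $\sigma_\pm$.

\begin{theorem}\label{main1}
Let $\rho_\pm,\mu_\pm>0$ and $\sigma_\pm\ge0$ be arbitrary.
\begin{enumerate}
\item Suppose that $\rj\le0$ or $\sigma_->\sigma_c$. There are $\delta,C>0$ such that every $U_0\in Z$ with $\|U_0\|\le\delta$ generates a unique global solution, and
\begin{equation}\label{stable}
\sup_{t\ge0}\|U(t)\|+\int_0^\infty\|v(t)\|_{W^{1,\infty}}\,dt\le C\|U_0\|.
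\end{equation}
As $t\to\infty$, $U(t)$ converges in $Z$ to a state of rest with flat upper surface. The limiting interface is also flat, except possibly when $\rj=\sigma_-=0$.

\item Suppose that $\rj>0$ and $0\le\sigma_-\le\sigma_c$. There are $\theta_0>0$ and a frequency $\xi_\star\neq0$ with the following property. Let $U_\star=(0,0,\cos(\xi_\star\cdot x')e_3)$, and let $U_0^\iota=\iota U_\star+o(\iota)$ in $Z$ as $\iota\to0^+$. For small $\iota$, the solution exists up to a first time $T^\iota<\infty$ at which
\[
\|\eta_-(T^\iota)\|_{L^2}=\theta_0.
\]
Moreover,
\begin{equation}\label{times}
T^\iota=\frac1\Lambda\log\frac1\iota+O(1)\ \text{ if }\sigma_-<\sigma_c,\qquad
T^\iota=\frac{4L^2+o(1)}{3mg\rj}\,\frac1{\iota^2}\ \text{ if }\sigma_-=\sigma_c.
\end{equation}
Here $\Lambda>0$ is the largest linear growth rate, and $m>0$ is given by \eqref{mdef} with $|\xi|=1/L$.
\end{enumerate}
\end{theorem}

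The second theorem identifies all the small data that escape. Define
\[
\cU=\{\xi\ne0\mid\sigma_-|\xi|^2\le g\rj\}\ \text{ if }\rj>0,\qquad\cU=\emptyset\ \text{ if }\rj\le0.
\]
Let $P$ be the projection on $Z$ that keeps only the Fourier modes of $\zeta_{-,3}$ with frequency in $\cU$, and let $Q=I-P$. Note that $P\neq0$ exactly in case (2) above.

\begin{theorem}\label{main2}
Suppose that $\rj>0$, $0\le\sigma_-\le\sigma_c$ and $\sigma_+\ge0$. There are $0<\delta<\theta_1$ and a Lipschitz map $\mathfrak{h}:\{y\in QZ\mid\|y\|\le\delta\}\to PZ$, with $\mathfrak{h}(0)=0$, such that the following hold whenever $\|U_0\|\le\delta$.
\begin{enumerate}
\item If $PU_0=\mathfrak{h}(QU_0)$, then the solution is global, satisfies \eqref{stable}, and converges in $Z$ to a state of rest with flat surfaces.
\item Otherwise, the solution exists up to a finite time $T$ at which $\|PU(T)\|=\theta_1$.
\end{enumerate}
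Thus the escaping data are open and dense in this ball. The exceptional data lie on a graph of codimension $\#\cU$, which is infinite when $\sigma_-=0$.
\end{theorem}

The third theorem concerns the threshold. Let $\cC=\{\xi\in\cU\mid\gamma_-(\xi)=0\}$. This set is finite, and it is empty if $\sigma_-=0$. Let $\cN$ be the space of real functions on $\mathrm{T}^2$ with frequencies in $\cC$, with norm $|a|=\|a\|_{L^2}$, and let $\Pi$ be the orthogonal projection onto $\cN$. When $\sigma_-=\sigma_c$, the dimension of $\cN$ is $2$ if $L_1\ne L_2$ and $4$ if $L_1=L_2$.

In \eqref{adef} we define a bounded linear map $a:Z\to\cN$, the neutral amplitude. It equals $\Pi\eta_-$ when $w$ and $\zeta_+$ vanish. Every nonzero solution of the ordinary differential equation
\begin{equation}\label{ode}
\dot A=G(A):=-\frac{m\sigma_-}{2}\,\Pi\diverge_\ast(|\na A|^2\na A),\qquad A(t)\in\cN,
\end{equation}
blows up at a finite time, which we denote by $T_{\rm b}(A(0))$.

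\begin{theorem}\label{main3}
Suppose that $\rj>0$, $\sigma_-=\sigma_c$ and $\sigma_+\ge0$. There are $\theta_0,\delta,c>0$ such that, for $0<\|U_0\|\le\delta$, the solution exists up to the first time $T\in(0,\infty]$ at which $\|\eta_-\|_{L^2}=\theta_0$, and the following hold with $a_0=a(U_0)$.
\begin{enumerate}
\item We always have $T\ge c\|U_0\|^{-2}$.
\item If $\|U_0\|^2\le c|a_0|$, then $T<\infty$. Moreover, $T/T_{\rm b}(a_0)\to1$ as $\|U_0\|^2/|a_0|\to0$.
\end{enumerate}
\end{theorem}

\begin{Remark}
The table compares Theorem \ref{main1} with the cases treated in \cite{WT,WTK}.
\[
\begin{array}{|l|l|l|}
\hline
\textnormal{regime}&\textnormal{conclusion for every }\sigma_+\ge0&\textnormal{treated before}\\ \hline
\sigma_->\max\{0,\sigma_c\}&\textnormal{stable}&\sigma_+>0\\ \hline
\rj<0,\ \sigma_-=0&\textnormal{stable}&\sigma_+=0\\ \hline
\rj=0,\ \sigma_-=0&\textnormal{stable, not asymptotically}&\textnormal{no}\\ \hline
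\rj>0,\ \sigma_-=\sigma_c&\textnormal{unstable, time scale }\iota^{-2}&\textnormal{no}\\ \hline
\rj>0,\ 0<\sigma_-<\sigma_c&\textnormal{unstable, time scale }\log(1/\iota)&\sigma_+>0\\ \hline
\rj>0,\ \sigma_-=0&\textnormal{unstable, time scale }\log(1/\iota)&\sigma_+=0\\ \hline
\end{array}
\]
In the third row, every state with $v=0$ and $\eta_+=0$ is an equilibrium, so the interface need not flatten.
\end{Remark}

\begin{Remark}
Our norms carry arbitrarily many horizontal derivatives, but fewer vertical derivatives than those of \cite{WT,WTK}, and we do not prove decay rates. A smoother solution of \eqref{euler} gives a solution in our sense, so the theorems apply to it by uniqueness. The $o(\iota)$ term in Theorem \ref{main1} leaves room for corrections of the data.

If $\sigma_->0$, then $\cU$ is finite and $\|PU\|\le C\|\eta_-\|_{L^2}$, so the escape in Theorem \ref{main2} takes place in $L^2$. If $\sigma_-=0$, that theorem gives escape in $H^{s+3/2}$, and we claim escape in $L^2$ only for the data of Theorem \ref{main1}.
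\end{Remark}

All three theorems rest on one estimate, Theorem \ref{twopoint}. It bounds the difference of two small solutions on $[0,N]$ by its $Q$ part at time $0$ and its $P$ part at time $N$, uniformly in $N$. There are two obstacles to such an estimate.

The first is that a surface without tension has no smoothing and no spectral gap: at frequency $\xi$ it relaxes or grows at a rate $O(1/|\xi|)$. The parametrization by particles avoids the loss of a derivative in the kinematic condition. To do without a gap, we sum the dissipation of each Fourier mode over unit time intervals in $\ell^1$. This sum is bounded however small the rate is.

The second is that the neutral modes have no linear damping or growth. Their amplitude obeys an equation whose leading term is $G$. Since the area integrand is $1+\frac12|\na\eta|^2-\frac18|\na\eta|^4+\cdots$, the field $G$ is repulsive, and indeed monotone. This gives both the missing time integrability and the instability at $\sigma_c$.

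We close with related work and the origin of our tools. Nonlinear viscous Rayleigh-Taylor instability was proved by Pr\"uss and Simonett \cite{PS} for two half-spaces with surface tension, and by Jang, Tice and Wang \cite{JTW} for compressible layers with $\sigma_-<\sigma_c$. For a closed cylinder, Wilke \cite{Wi} proved stability above and instability below a critical surface tension, and found a subcritical bifurcation of equilibria. That bifurcation is the static counterpart of the sign of $G$, and it is the closest precursor of Theorem \ref{main3} that we know. Energy criteria for the instability of capillary equilibria appear in \cite{MPS}, and interfaces in Stokes flow are studied in \cite{BM,GGS}. Shatah and Zeng \cite{SZ} construct invariant manifolds for inviscid capillary interfaces under an exponential dichotomy. We have not found a treatment of the two critical regimes of \eqref{euler}, nor a description of the non-escaping data in the absence of a spectral gap.

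The flattening of graphs goes back to Beale \cite{B2}, and Gui \cite{Gui} used Lagrangian coordinates for global viscous surface waves without tension. The use of $L^1$ bounds in time to control a Lagrangian map is central in \cite{DHMT}. Here it replaces the two-tier energy method of \cite{GT2}. Taking time norms before summing over frequencies is an idea of Chemin and Lerner \cite{CL}, and a chart for the divergence constraint is used in \cite{KPW}. Prescribing unstable components at the final time is the Lyapunov--Perron device \cite{He}, and \eqref{ode} is the equation suggested by center manifold theory \cite{Ca}. For $\sigma_-<\sigma_c$ we use a variational construction of growing modes in the spirit of \cite{GT1,WT}, and the bootstrap argument of Guo and Strauss \cite{GS}.

\medskip
\noindent{\bf Notation.} Constants $c,C>0$, and those implicit in $\ls$ and $\asymp$, may depend on $s$ and the physical parameters. Unless we say otherwise, they do not depend on $\xi$ or on the length of the time interval. The letter $N$ denotes an integer, and $I_n=(n,n+1)$.

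When $\xi$ is fixed we drop hats, regard functions as functions of $(t,x_3)$, and read $\nabla$ as $(i\xi,\partial_3)$. We write $(\cdot,\cdot)$ for the inner product of $L^2(-b,1)$, linear in the first entry, and $|f|_j=\sum_{l\le j}k^{j-l}\|\partial_3^lf\|_{L^2}$, with derivatives taken in each layer. Then $\|f\|_{L^\infty}\ls k^{-1/2}|f|_1$. We set
\[
V_\xi=\{\varphi\in H^1((-b,1);\mathbb{C}^3)\mid\varphi(-b)=0,\ \diverge\varphi=0\},\qquad\fD(w,\varphi)=\tfrac12(\mu\bD w,\bD\varphi).
\]
By Korn's inequality, $\fD(\varphi,\varphi)\asymp|\varphi|_1^2$ on $V_\xi$. On a unit time interval $I$ we use the following norms, the last two for functions of $t$ alone:
\begin{gather*}
|f|_{\bL_j}=\big\||f|_j\big\|_{L^2(I)},\qquad|f|_\bE=|f|_{\bL_2}+|\dt f|_{\bL_0},\qquad|f|_{\bM_j}=|f|_{\bL_j}+|\dt f|_{\bL_j},\\
|f|_\bG=k^{1/2}\|f\|_{L^2(I)}+\|f\|_{H^{1/4}(I)},\qquad|f|_\bK=k^{3/2}\|f\|_{L^2(I)}+\|f\|_{L^\infty(I)}.
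\end{gather*}
For any of these norms $\mathbb{A}$, and for $q\in\{1,\infty\}$, we define on $(0,N)$
\[
\|f\|_{\ell^q\mathbb{A}}^2=\sum_\xi k^{2s}\big\|\big(|\hat f(\xi)|_{\mathbb{A}(I_n)}\big)_{0\le n<N}\big\|_{\ell^q}^2.
\]

\section{Linear analysis}

In this section we study the system
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
\rho\dt w-\mu\Delta w+\nabla p=F^1,\quad\diverge w=0&\text{in }\Omega_\pm\\
\{pI-\mu\bD w\}e_3=F^2+(\gamma\zeta_3+F^3)e_3&\text{on }\Sigma_\pm\\
\dt\zeta=\pi w+F^4&\text{on }\Sigma_\pm,
\end{array}\right.
\end{equation}
where $w(t)\in{}_0H^1$ and $F^4=\pi F^4$. We fix $\xi$ and write $h_\pm=\zeta_{\pm,3}$. For $\varphi\in V_\xi$, integration by parts gives
\begin{equation}\label{weak}
(\rho\dt w,\varphi)+\fD(w,\varphi)+\sum_\pm(\gamma_\pm h_\pm+F^3_\pm)\overline{\varphi_3(z_\pm)}=(F^1,\varphi)-\sum_\pm F^2_\pm\cdot\overline{\varphi(z_\pm)}.
\end{equation}
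We measure the state, the dissipation and the forcing by
\begin{align*}
|U|&=|w|_1+k^{r_+}|\zeta_+|+k^{r_-}|\zeta_-|,\\
d_n&=|w|_{\bE(I_n)}+|\nabla p|_{\bL_0(I_n)}+k^{3/2}\|\dt\zeta\|_{L^2(I_n)}+|\xi|^{1/2}\|\gamma h\|_{L^2(I_n)},\\
f_n&=|F^1|_{\bL_0(I_n)}+|F^2|_{\bG(I_n)}+k^{1/2}\|F^3\|_{L^2(I_n)}+k^{3/2}\|F^4\|_{L^2(I_n)}.
\end{align*}
Sums over $n$ run over $0\le n<N$ unless indicated otherwise. We put $e_N=|U(0)|+\sum d_n$ and
\begin{equation}\label{norms}
\|U(t)\|^2=\sum_\xi k^{2s}|U(t)|^2,\qquad\|U\|_{X_N}^2=\sum_\xi k^{2s}e_N^2,\qquad\|F\|_{Y_N}^2=\sum_\xi k^{2s}\Big(\sum f_n\Big)^2.
\end{equation}
An element $U$ of the Banach space $X_N$ includes $\nabla p$ as a component. The additive constants in $p_\pm$ are recovered from the normal stress conditions. For $1\le N<\infty$, the regularity of $X_N$ is that required of solutions in Section \ref{reform}. We also allow $N=0$ and $N=\infty$ in \eqref{norms}.

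We will often use the bound
\begin{equation}\label{sup}
\sup_{0\le t\le N}|U(t)|\ls e_N.
\end{equation}
For $w$ it follows from \eqref{traces}, and for $k^{3/2}\zeta$ from integrating $\dt\zeta$. If $\sigma_\pm>0$, then $\gamma_\pm\asymp k^2$ for large $k$, and
\[
k^2\|h_\pm\|_{L^\infty(I_n)}\ls k^{5/2}\|h_\pm\|_{L^2(I_n)}+k^{3/2}\|\dt h_\pm\|_{L^2(I_n)}\ls d_n.
\]
This proves \eqref{sup}. In particular $X_N\subset C([0,N];Z)$.

\subsection{The Stokes estimate}

\begin{lemma}\label{stokes}
For each $\xi$, problem \eqref{lin} has a unique solution with prescribed $U(0)$. It satisfies $e_1\le C_\xi(|U(0)|+f_0)$ and, uniformly in $\xi$,
\begin{equation}\label{S}
\sum d_n\ls|w(0)|_1+\sum f_n+|\xi|^{1/2}\sum\|\gamma h\|_{L^2(I_n)}.
\end{equation}
\end{lemma}

\begin{proof}
First omit the term $\gamma h$. Then \eqref{weak} is a parabolic problem for the coercive Hermitian form $\fD$, and it has a unique weak solution. We claim that on $I_0$,
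\begin{equation}\label{S0}
|w|_\bE+|\nabla p|_{\bL_0}\ls|w(0)|_1+f_0.
\end{equation}
By the stationary estimate \eqref{elliptic}, it is enough to bound $|\dt w|_{\bL_0}$. If $F=0$, this bound follows from the spectral theorem, which also gives $\fD(w(1),w(1))\le e^{-2c}\fD(w(0),w(0))$.

If $w(0)=0$, extend $F$ by zero outside $I_0$, which is a bounded operation in $H^{1/4}$. Solve for all $t>0$, extend $w$ by zero to $t<0$, and let a tilde denote the Fourier transform in time, with variable $\tau$. Set $\omega^2=|\tau|+k^2$ and $y=\omega|\tilde w|_0+|\tilde w|_1$. Since $\tilde w(-b)=0$ and $\partial_3\tilde w_3=-i\xi\cdot\tilde w'$, we have
\[
|\tilde w(z_\pm)|\ls\omega^{-1/2}y,\qquad|\tilde w_3(z_\pm)|\ls k^{1/2}\omega^{-1}y.
\]
Also $y^2\ls|i\tau(\rho\tilde w,\tilde w)+\fD(\tilde w,\tilde w)|$. Testing the transformed equation with $\tilde w$ therefore gives
\[
|\tau||\tilde w|_0\le\omega y\ls|\tilde F^1|_0+\omega^{1/2}|\tilde F^2|+k^{1/2}|\tilde F^3|.
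\]
Plancherel's theorem now yields \eqref{S0}.

It follows that $\alpha_n=\fD(w(n),w(n))^{1/2}$ satisfies $\alpha_{n+1}\le e^{-c}\alpha_n+Cf_n$. Hence $\sum\alpha_n\ls\alpha_0+\sum f_n$, and \eqref{S0} can be summed over the intervals $I_n$. To get \eqref{S} for $\xi\ne0$, include $\gamma h$ in $F^3$ and note that $k^{3/2}\|\dt\zeta\|_{L^2(I_n)}\ls|w|_{\bE(I_n)}+f_n$. For $\xi=0$, the term $\gamma h$ only changes $p_\pm$ by functions of time.

Finally, given $h\in L^2(I_0)$, solve for $w$ and put $h^\sharp(t)=\zeta_3(0)+\int_0^t(w_3+F_3^4)$. By \eqref{S0} and causality, the difference of two inputs and the difference of their outputs satisfy $|\delta h^\sharp(t)|^2\le C_\xi\int_0^t|\delta h|^2$. Picard iteration then gives existence, uniqueness and the bound on $e_1$.
\end{proof}

\subsection{Estimates with data at both ends}

\begin{theorem}\label{lintwo}
Solutions of \eqref{lin} satisfy, uniformly in $\xi$ and $N\ge1$,
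\begin{align}
e_N&\ls|QU(0)|+|PU(N)|+\sum f_n,\label{L1}\\
e_N&\ls|U(0)|+\sum f_n&&\text{if }\xi=0\text{ or }\gamma_-(\xi)\ge0,\label{L2}\\
|w(N)|_0+|h_+(N)|&\ls|QU(0)|+\max_{n<N}f_n&&\text{if }\xi\in\cC.\label{L3}
\end{align}
\end{theorem}

\begin{proof}
Let $B=|QU(0)|+|PU(N)|$ if $\xi\ne0$ and $\gamma_-<0$, and let $B=|QU(0)|$ otherwise. We will show that
\begin{equation}\label{goal}
\sum d_n\ls B+\sum f_n.
\end{equation}
This gives \eqref{L2}. It also gives \eqref{L1}: we have $k^{r_-}\ls k^{3/2}$ on $\cU$, and therefore $|PU(0)|\ls|PU(N)|+\sum d_n$. For $\xi=0$, \eqref{goal} is contained in \eqref{S}, so let $\xi\neq0$.

\emph{Step 1 -- Test functions.}
With $y=x_3-z_\pm$, set
\[
\psi=\chi(y)(1+|\xi||y|)e^{-|\xi||y|},\quad W^\pm=\Big(\frac{i\xi}{|\xi|^2}\partial_3\psi,\ \psi\Big),\quad p^\pm=2\mu|\xi|\operatorname{sgn}(y)\chi(y)e^{-|\xi||y|}.
\]
Then $W^\pm\in V_\xi$, $W^\pm(z_\pm)=e_3$, $W^\pm(z_\mp)=0$ and $|W^\pm|_0\ls k^{-1/2}$. In each layer, $-\mu\Delta W^\pm+\nabla p^\pm$ vanishes on a fixed neighborhood of $y=0$ and is $O(e^{-ck})$ elsewhere. Moreover $(\bD W^\pm)e_3=0$ at $y=0$. Integration by parts gives
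\begin{equation}\label{test}
\fD(w,W^\pm)=\nu_\pm w_3(z_\pm)+O(e^{-ck}|w|_0),\qquad\nu_+=2\mu_+|\xi|,\quad\nu_-=2(\mu_++\mu_-)|\xi|.
\end{equation}

\emph{Step 2 -- High frequencies.}
We first record a scalar estimate. If $\dot q+\lambda q=\mathfrak{f}$ on $(0,N)$ and $\lambda\ge0$, then
\begin{equation}\label{scalar}
\sum\|\lambda q\|_{L^2(I_n)}\ls(1+|\lambda|^{1/2})|q(0)|+\sum\|\mathfrak{f}\|_{L^2(I_n)}.
\end{equation}
Indeed, $\sum\|\lambda e^{-\lambda t}\|_{L^2(I_n)}\le\lambda^{1/2}+1$. In the Duhamel term, the kernel $\lambda e^{-\lambda t}$ has integral at most $1$, and translations increase the norm $\sum\|\cdot\|_{L^2(I_n)}$ by at most a factor $2$. For $\lambda<0$, time reversal gives \eqref{scalar} with $q(N)$ in place of $q(0)$.

Now set $q_\pm=h_\pm+\nu_\pm^{-1}(\rho w,W^\pm)$ and $\lambda_\pm=\gamma_\pm/\nu_\pm$. Then
\[
|q_\pm-h_\pm|\ls k^{-3/2}|w|_0,\qquad|\lambda_\pm|\ls k,\qquad k^{3/2}(1+|\lambda_\pm|^{1/2})\ls k^{r_\pm}.
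\]
By \eqref{weak}, \eqref{test} and the equation for $h$, we have $\dot q_\pm+\lambda_\pm q_\pm=\mathfrak{f}_\pm$, where
\[
\mathfrak{f}=F^4_3+\lambda(q-h)+\nu^{-1}\big((F^1,W)-F^2_3-F^3+O(e^{-ck}|w|_0)\big).
\]
Hence $k^{3/2}\|\mathfrak{f}\|_{L^2(I_n)}\ls f_n+k|w|_{\bL_0(I_n)}\le f_n+k^{-1}d_n$.

If $\gamma_\pm>0$, then $h_\pm(0)$ is part of $QU(0)$, so $k^{r_\pm}|q_\pm(0)|\ls B$. If $\gamma_-<0$, then \eqref{traces} gives $k^{r_-}|q_-(N)|\ls B+k^{-1/2}d_{N-1}$. If $\gamma_-=0$, there is nothing to estimate on $\Sigma_-$. In every case \eqref{scalar} yields
\begin{equation}\label{high}
k^{1/2}\sum\|\gamma_\pm h_\pm\|_{L^2(I_n)}\ls B+\sum f_n+k^{-1/2}\sum d_n.
\end{equation}
Together with \eqref{S}, this proves \eqref{goal} for all large $k$.

\emph{Step 3 -- Low frequencies.}
Only finitely many frequencies remain, and we include $\cC$ among them. Constants may therefore depend on $\xi$. Define
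\[
E=\frac12(\rho w,w)+\frac12\sum_\pm\gamma_\pm|h_\pm|^2+\varepsilon\operatorname{Re}\sum_\pm\gamma_\pm\overline{h_\pm}(\rho w,W^\pm),\qquad D=|w|_1^2+|\gamma h|^2,
\]
and let $|F|=|F^1|_0+|F^2|+|F^3|+|F^4|$. Taking $\varphi=w$ in \eqref{weak}, we see that the first two terms of $E$ have derivative $-\fD(w,w)+O(|F|D^{1/2})$. Taking $\varphi=W^\pm$, we get
\[
\frac{d}{dt}(\rho w,W^\pm)=-\gamma_\pm h_\pm+O(|w|_1+|F|).
\]
Since $|\dt h|\ls|w|_1+|F|$, a small fixed $\varepsilon>0$ gives
\begin{equation}\label{lyap}
\dot E+cD\le C|F|^2,\qquad|E|\le CD,\qquad E(0)\le C|QU(0)|^2,\qquad E(N)\ge-CB^2.
\end{equation}
In the third inequality, when $\gamma_-<0$, the negative term $\frac12\gamma_-|h_-|^2$ absorbs the contribution of $h_-$ to the cross term.

Multiply the first inequality by $e^{-2\beta|t-n|}$ and integrate by parts over $(0,N)$. For small $\beta>0$, the second inequality lets us absorb the term that comes from differentiating the weight. After taking square roots we obtain
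\[
\|D^{1/2}\|_{L^2(I_n)}\ls(e^{-\beta n}+e^{-\beta(N-n)})B+\sum_{j<N}e^{-\beta|n-j|}f_j.
\]
Summing over $n$ and using \eqref{S} proves \eqref{goal}.

If $\xi\in\cC$, then $E\asymp|w|_0^2+|h_+|^2$ and \eqref{lyap} gives $\dot E+cE\le C|F|^2$. This implies \eqref{L3}.
\end{proof}

\subsection{Growth of the linear flow}

\begin{lemma}\label{forward}
For all large $k$ we have $e_N\le Ce^{CN/k}(|U(0)|+\sum f_n)$. Moreover,
\begin{equation}\label{unit}
\|U\|_{X_1}\ls\|U(0)\|+\|F\|_{Y_1}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{L2} unless $\sigma_-=0$ and $\rj>0$. In that case, apply Step 2 above only on $\Sigma_+$, where it uses no information at time $N$. On $\Sigma_-$, \eqref{sup} gives $k^{1/2}\|\gamma_-h_-\|_{L^2(I_n)}\ls k^{-1}e_{n+1}$. Thus
\[
e_N\ls|U(0)|+\sum f_n+k^{-1}\sum_{n=1}^Ne_n.
\]
For large $k$ we absorb the term $n=N$ and apply the discrete Gronwall inequality. To obtain \eqref{unit}, use Lemma \ref{stokes} for the finitely many remaining frequencies.
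\end{proof}

Let $S(t)$ be the solution operator on $Z$ of \eqref{lin} with $F=0$.

\begin{theorem}\label{growth}
Suppose that $\rj>0$ and $\sigma_-<\sigma_c$. There are $\Lambda>0$ and $\xi_\star\in\cU$ such that $\|S(t)\|\ls e^{\Lambda t}$, and such that the $\zeta_{-,3}$ component of $S(t)U_\star$ has $L^2$ norm at least $ce^{\Lambda t}-C$.
\end{theorem}

\begin{proof}
Fix $\xi\ne0$ with $\gamma_-(\xi)<0$. For $\lambda>0$ let
\[
\mathfrak{m}(\lambda)=\min\{\lambda^2(\rho\varphi,\varphi)+\lambda\fD(\varphi,\varphi)+\gamma_+|\varphi_3(1)|^2\mid\varphi\in V_\xi,\ \varphi_3(0)=1\}.
\]
This function is continuous, since $\mathfrak{m}(\lambda)\le\mathfrak{m}(\tilde\lambda)\le(\tilde\lambda/\lambda)^2\mathfrak{m}(\lambda)$ for $\lambda<\tilde\lambda$. Testing with $W^-$ shows that it tends to $0$ as $\lambda\to0$, and the trace inequality gives $\mathfrak{m}(\lambda)\ge c\lambda$. So $\mathfrak{m}(\lambda_\xi)=-\gamma_-$ for some $\lambda_\xi>0$. Let $\varphi$ be the corresponding minimizer and set $U_\xi=(\lambda_\xi\varphi,\pi_+\varphi(1),\pi_-\varphi(0))$. The Euler--Lagrange equation is \eqref{weak} for $e^{\lambda_\xi t}U_\xi$, so $S(t)U_\xi=e^{\lambda_\xi t}U_\xi$.

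Let $\mathbf{e}=(0,0,e_3)$, and let $y$ be a state at frequency $\xi$ with $Py=0$. Consider the data $y+\alpha\mathbf{e}$ with $\alpha\in\mathbb{C}$. By \eqref{L1}, the affine map $\alpha\mapsto h_-(N)$ is injective. It therefore has a zero $\alpha_N$, and the corresponding solution satisfies $e_N\ls|y|$. A limit point $\alpha(y)$ of the sequence $\alpha_N$ then satisfies
\[
\sup_{t\ge0}|S(t)(y+\alpha(y)\mathbf{e})|\ls|y|.
\]
Taking $y=QU_\xi=U_\xi-\mathbf{e}$, we find that $(1-\alpha(y))S(t)\mathbf{e}=e^{\lambda_\xi t}U_\xi+O(1)$. Hence $\alpha(y)\ne1$, and
\[
S(t)\mathbf{e}=c_\xi e^{\lambda_\xi t}U_\xi+O(1),\qquad c_\xi\ne0.
\]
The last two displays show that $S(t)$ has norm at most $C_\xi e^{\lambda_\xi t}$ at frequency $\xi$.

By Lemma \ref{forward}, $\lambda_\xi\le C/k$ for large $k$. So $\Lambda=\max\lambda_\xi$ is attained at some $\xi_\star$. The bound on $\|S(t)\|$ follows from Lemma \ref{forward} for large $k$, and from the preceding paragraph or \eqref{L2} for the other frequencies. The lower bound follows from the formula for $S(t)\mathbf{e}$.
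\end{proof}

\section{Nonlinear estimates}

\subsection{The perturbed form}

We call a map between the spaces above \emph{uniformly analytic} if near $0$ it is a sum of bounded $j$-linear terms of norm at most $C^{j+1}$, with $C$ independent of $N$. This class is closed under bounded bilinear products, and under composition with members that vanish at $0$. By Lemma \ref{products}, $\ell^\infty\bM_1$ and $\ell^\infty\bK$ are Banach algebras, so functions that are analytic near $0$ act on them uniformly analytically.

Since $|\chi(k(\cdot-z_\pm))|_j\ls k^{j-1/2}$, the definitions and \eqref{sup} give
\begin{equation}\label{coeff}
\|\nabla\bar\zeta\|_{\ell^\infty\bM_1}+\|\dt\bar\zeta\|_{\ell^1\bL_1}+\|w\|_{\ell^1\bE}+\|\nabla p\|_{\ell^1\bL_0}\ls\|U\|_{X_N}.
\end{equation}
In the same way, $\|\nabla\bar\zeta(t)\|_{L^\infty}\ls\|\nabla\bar\zeta(t)\|_{H^{s,1}}\ls\|U(t)\|$.

\begin{lemma}\label{constraint}
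For small $(w,\zeta)\in Z$ there is a unique $u\in H^{s,1}\cap{}_0H^1$ with $\diverge_\cA u=0$ and $u-\cB\diverge u=w$. It satisfies $\|u\|_{H^{s,1}}\asymp\|w\|_{H^{s,1}}$. The map $U\mapsto u-w$ is uniformly analytic from $X_N$ to $\ell^1\bE$ and has no terms of degree less than two.
\end{lemma}

\begin{proof}
Let $M=I-J\cA^T$. This matrix is a polynomial in $\nabla\bar\zeta$ without constant term, and it has no jump across $\Sigma_-$. By Piola's identity $\partial_jM_{ji}=0$, the condition $\diverge_\cA u=0$ is equivalent to
\[
\diverge u=\diverge(Mu)=M_{ji}\partial_ju_i.
\]
The two conditions on $u$ are therefore equivalent to $u=w+\mathcal{K}u$, where $\mathcal{K}u=\cB\diverge(Mu)$. Lemmas \ref{products} and \ref{Blemma} give
\[
\|\mathcal{K}u\|_{\ell^1\bE}\ls\|M_{ji}\partial_ju_i\|_{\ell^1\bL_1}+\|Mu\|_{\ell^1\bM_0}\ls\|M\|_{\ell^\infty\bM_1}\|u\|_{\ell^1\bE}.
\]
At a fixed time we have likewise $\|\mathcal{K}u\|_{H^{s,1}}\ls\|M\|_{H^{s,1}}\|u\|_{H^{s,1}}$. All the claims follow from the series $u=\sum_{j\ge0}\mathcal{K}^jw$.
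\end{proof}

We split the stress condition in \eqref{fixed} along $\partial_1\Theta$, $\partial_2\Theta$ and $n$. For small $U$, problem \eqref{fixed} is then equivalent to \eqref{lin} with $F=F(U)$ given by
\begin{equation}\label{Fdef}
\begin{split}
F^1&=\rho\dt(w-u)+\mu(\Delta_\cA u-\Delta w)+(\nabla-\nabla_\cA)p-\rho(u-\dt\bar\zeta)\cdot\nabla_\cA u,\\
F^2_i&=\{\mu\bD_\cA u\}n\cdot\partial_i\Theta-\{\mu\bD w\}e_3\cdot e_i\qquad(i=1,2),\\
F^2_3&=\{\mu\bD_\cA u\}n\cdot n-\{\mu\bD w\}e_3\cdot e_3,\\
(F^3,F^4)&=\begin{cases}(0,\ u-w)&\text{if }\sigma_\pm=0,\\ \big(-\sigma\mathcal{R}(\eta),\ (u_3-w_3-u'\cdot\na\eta)e_3\big)&\text{if }\sigma_\pm>0.\end{cases}
\end{split}
\end{equation}
The boundary nonlinearities contain neither the pressure nor the gravitational term. Every term except $\mathcal{R}(\eta)$ has a factor that is summable in time by \eqref{coeff}.

\subsection{The neutral amplitude}

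Let $\xi\in\cC$. By the Riesz theorem there is $W_\xi\in V_\xi$ with $W_{\xi,3}(1)=0$ such that $\fD(\varphi,W_\xi)=\varphi_3(0)$ for all $\varphi\in V_\xi$ with $\varphi_3(1)=0$. With $\beta_\xi=\fD(W^+,W_\xi)$, it follows that
\begin{equation}\label{dual}
\fD(\varphi,W_\xi)=\varphi_3(0)+\beta_\xi\varphi_3(1)\quad\text{for all }\varphi\in V_\xi.
\end{equation}
Let $m=W_{\xi,3}(0)=\fD(W_\xi,W_\xi)>0$. By the Cauchy--Schwarz inequality, $1/m$ is the minimum of $\fD(\varphi,\varphi)$ subject to $\varphi_3(0)=1$ and $\varphi_3(1)=0$. A horizontal component orthogonal to $\xi$ only increases $\fD$, so
\begin{equation}\label{mdef}
\frac1m=\min_\psi\int_{-b}^1\mu\Big(4|\partial_3\psi|^2+|\xi|^{-2}\big|\partial_3^2\psi+|\xi|^2\psi\big|^2\Big)dx_3,
\end{equation}
where $\psi\in H^2(-b,1)$ satisfies $\psi(-b)=\partial_3\psi(-b)=\psi(1)=0$ and $\psi(0)=1$. All elements of $\cC$ have the same length, so they give the same $m$. We define
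\begin{equation}\label{adef}
a(U)=\sum_{\xi\in\cC}\big(h_-(\xi)+\beta_\xi h_+(\xi)+(\rho\hat w(\xi),W_\xi)\big)e^{i\xi\cdot x'}.
\end{equation}
This function is real because $W_{-\xi}=\overline{W_\xi}$. If $\cC$ is empty, then $a=0$ and all terms below that involve $a$ are absent.

For $U\in X_N$ write $a(t)=a(U(t))$. Then
\begin{equation}\label{abound}
\begin{gathered}
\sup_{[0,N]}|a|+\int_0^N|\dot a|\,dt\ls\|U\|_{X_N},\\
\|\na(\eta_--a)\|_{\ell^1\bK}\ls\|U\|_{X_N}\ \text{ if }\sigma_->0,\qquad\|\na\eta_+\|_{\ell^1\bK}\ls\|U\|_{X_N}\ \text{ if }\sigma_+>0.
\end{gathered}
\end{equation}
The first line holds because $\cC$ is finite. For the second line, at a frequency $\xi\ne0$ with $\gamma_\pm(\xi)\ne0$ we have $|\gamma_\pm|\asymp k^2$, and hence $|\xi||h_\pm|_{\bK(I_n)}\ls d_n$. At a frequency in $\cC$, the coefficient of $\eta_--a$ involves only $h_+$ and $w$, so it too is controlled by $d_n$.

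We split $F(U)=F_{\rm d}(U)+F_{\rm c}(a)$, where the only nonzero component of $F_{\rm c}(a)$ is $F^3_-=-\sigma_-\mathcal{R}(a)$. For $U,\tilde U\in X_N$, with amplitudes $a,\tilde a$, we write
\[
\epsilon=\|U\|_{X_N}+\|\tilde U\|_{X_N},\qquad\omega(t)=(|a|+|\tilde a|)^2|a-\tilde a|.
\]

\begin{lemma}\label{nonlin}
If $\epsilon$ is small, independently of $N$, then
\begin{align}
\|F_{\rm d}(U)-F_{\rm d}(\tilde U)\|_{Y_N}&\ls\epsilon\|U-\tilde U\|_{X_N},\label{N1}\\
\|F_{\rm c}(a)-F_{\rm c}(\tilde a)\|_{Y_N}&\ls\sum\sup_{I_n}\omega\ls\int_0^N\omega\,dt+\epsilon^2\|U-\tilde U\|_{X_N}.\label{N2}
\end{align}
The map $F:X_1\to Y_1$ is analytic near $0$ and has no terms of degree less than two.
\end{lemma}

\begin{proof}
For \eqref{N1} it suffices to show that $F_{\rm d}$ is uniformly analytic with no terms of degree less than two. Let $\mathfrak{c}$ stand for any analytic function of $\nabla\bar\zeta$ that vanishes at $0$. By \eqref{coeff}, it is uniformly analytic with values in $\ell^\infty\bM_1$. We go through \eqref{Fdef}, using Lemma \ref{constraint}, Lemma \ref{products} and \eqref{traces}.

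The terms that are linear in $u-w$ with constant coefficients are covered by Lemma \ref{constraint}. Up to constants and further factors $\mathfrak{c}$, the other terms of $F^1$ are
\[
\mathfrak{c}\nabla^2u,\qquad\nabla(\mathfrak{c}\nabla u),\qquad\mathfrak{c}\nabla p,\qquad(u-\dt\bar\zeta)\nabla u.
\]
They lie in $\ell^1\bL_0$, by the rules $\bM_1\cdot\bL_j\subset\bL_j$ and $\bL_1\cdot\nabla\bE\subset\bL_0$. The other terms of $F^2$ are traces of $\mathfrak{c}\nabla u$, and they lie in $\ell^1\bG$.

If $\sigma_\pm>0$, then $\na\eta_\pm\in\ell^\infty\bK$ by \eqref{abound}, while the trace of $u$ lies in $\ell^1\bK$. So $u'\cdot\na\eta\in\ell^1\bK$, which controls $F^4$. Finally, the $F^3_-$ component of $F_{\rm d}$ is $-\sigma_-\diverge_\ast$ applied to
\[
\phi(\na\eta_-)-\phi(\na a)=\Phi(\na\eta_-,\na a)\,\na(\eta_--a),
\]
where $\Phi$ is analytic and $\Phi(0,0)=0$. This product lies in $\ell^1\bK$ by \eqref{abound}, so its divergence has the norm required of $F^3$. The same argument, with $a$ replaced by $0$, applies to $F^3_+$. This proves \eqref{N1}.

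All norms on $\cN$ are equivalent, and $\phi$ vanishes to third order. Hence $\|\mathcal{R}(a)-\mathcal{R}(\tilde a)\|_{H^{s+1/2}}\ls\omega$, and Minkowski's inequality gives the first bound in \eqref{N2}. The second follows from $\sup_{I_n}\omega\le\int_{I_n}(\omega+|\dot\omega|)$ and \eqref{abound}. When $N=1$, the norms $\ell^1\bK$ and $\ell^\infty\bK$ coincide, so $F_{\rm c}$ is analytic as well.
\end{proof}

\begin{lemma}\label{amplitude}
Let $U,\tilde U\in X_N$ solve \eqref{fixed}, with $\epsilon$ small. Then $\dot a=G(a)+R$ and $\dot{\tilde a}=G(\tilde a)+\tilde R$, where
\begin{equation}\label{Rbound}
\int_0^t|R-\tilde R|\ls\epsilon\|U-\tilde U\|_{X_N}+\epsilon^2\int_0^t\omega\qquad\text{for }0\le t\le N.
\end{equation}
Moreover, for all $a,\tilde a\in\cN$,
\begin{equation}\label{mono}
\langle G(a)-G(\tilde a),a-\tilde a\rangle_{L^2}\ge c(|a|+|\tilde a|)^2|a-\tilde a|^2.
\end{equation}
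\end{lemma}

\begin{proof}
Let $\xi\in\cC$ and take $\varphi=W_\xi$ in \eqref{weak}. The terms $\gamma h$ drop out, since $\gamma_-=0$ and $W_{\xi,3}(1)=0$. By \eqref{dual} and the equation for $h$,
\[
\frac{d}{dt}\hat a(\xi)=-mF^3_-+(F^1,W_\xi)-\sum_\pm F^2_\pm\cdot\overline{W_\xi(z_\pm)}+F^4_{-,3}+\beta_\xi F^4_{+,3}.
\]
The contribution of $F_{\rm d}$ is estimated by \eqref{N1}. The contribution of $F_{\rm c}$ is $m\sigma_-\Pi\mathcal{R}(a)$. Since $\phi(q)=-\frac12|q|^2q+O(|q|^5)$, this differs from $G(a)$ by an analytic function of $a$ that vanishes to fifth order. This gives \eqref{Rbound}.

For $q,\tilde q\in\mathbb{R}^2$ we have
\[
(|q|^2q-|\tilde q|^2\tilde q)\cdot(q-\tilde q)=\tfrac12(|q|^2+|\tilde q|^2)|q-\tilde q|^2+\tfrac12(|q|^2-|\tilde q|^2)^2.
\]
So the left side of \eqref{mono} is at least $\frac{m\sigma_-}{4}\int(|\na a|^2+|\na\tilde a|^2)|\na(a-\tilde a)|^2$. The gradient of a nonzero element of $\cN$ vanishes only on a null set. By compactness of the unit sphere, $\int|\na a_1|^2|\na a_2|^2\ge c|a_1|^2|a_2|^2$ for $a_1,a_2\in\cN$, and \eqref{mono} follows.
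\end{proof}

Taking $\tilde a=0$ in \eqref{mono}, we see that nonzero solutions of \eqref{ode} satisfy $\frac{d}{dt}|A|\asymp|A|^3$. Hence $T_{\rm b}(A_0)\asymp|A_0|^{-2}$. By scaling, $T_{\rm b}$ is homogeneous of degree $-2$.

\subsection{The full estimate}

\begin{theorem}\label{twopoint}
There are $\delta_1>0$ and $C_0\ge1$, independent of $N$, such that any two solutions with $\|U\|_{X_N},\|\tilde U\|_{X_N}\le\delta_1$ satisfy
\begin{equation}\label{star}
\|U-\tilde U\|_{X_N}+\int_0^N\omega\,dt\le C_0\big(\|Q(U-\tilde U)(0)\|+\|P(U-\tilde U)(N)\|\big).
\end{equation}
If $\rj>0$ and $\sigma_-=\sigma_c$, then also
\begin{equation}\label{crit}
\|U\|_{X_N}\ls\|U(0)\|+\int_0^N|a|^3\,dt.
\end{equation}
\end{theorem}

\begin{proof}
The case $N=0$ is trivial. Let $B$ be the expression in parentheses in \eqref{star}, and let $X=\|U-\tilde U\|_{X_N}$. The difference $U-\tilde U$ solves \eqref{lin} with forcing $F(U)-F(\tilde U)$. By \eqref{L1} and Lemma \ref{nonlin},
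\begin{equation}\label{t1}
X\ls B+\epsilon X+\int_0^N\omega.
\end{equation}
By \eqref{mono}, $\frac{d}{dt}|a-\tilde a|\ge c\omega-|R-\tilde R|$ almost everywhere. We integrate this, use \eqref{Rbound}, and absorb the term $\epsilon^2\int\omega$ to find
\begin{equation}\label{t2}
\int_0^N\omega\ls|(a-\tilde a)(N)|+\epsilon X.
\end{equation}
For $\xi\in\cC$, the forcing of the difference satisfies $\max f_n\ls\epsilon X+\sup\omega\ls\epsilon X$. So \eqref{adef} and \eqref{L3} give
\begin{equation}\label{t3}
|(a-\tilde a)(N)|\ls B+\epsilon X.
\end{equation}
For small $\delta_1$, the bounds \eqref{t1}--\eqref{t3} imply \eqref{star}.

If $\sigma_-=\sigma_c$, then \eqref{L2} holds at every frequency. We use it in place of \eqref{L1}, with $\tilde U=0$, to get \eqref{crit}.
\end{proof}

\section{Nonlinear stability and instability}

\subsection{Local theory and continuation}

\begin{theorem}\label{lwp}
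There is $\delta_0>0$ such that every $U_0\in Z$ with $\|U_0\|<\delta_0$ generates a unique solution on $[0,1]$. The map $U_0\mapsto U\in X_1$ is $C^1$ and Lipschitz, and
\begin{equation}\label{quad}
\|U(1)-S(1)U_0\|\ls\|U_0\|^2.
\end{equation}
\end{theorem}

\begin{proof}
Map $U\in X_1$ to the solution of \eqref{lin} with data $U_0$ and forcing $F(U)$. By \eqref{unit} and Lemma \ref{nonlin}, this is a contraction of a small ball when $U_0$ is small, and it depends smoothly on $(U_0,U)$. This gives existence, the dependence on $U_0$, and \eqref{quad}.

Let $\tilde U$ be another solution with the same data. Restrict $\tilde U-U$ to $(0,\tau)$, reflect it evenly about $t=\tau$, and extend it by zero. The result tends to $0$ in $X_1$ as $\tau\to0$. So for small $\tau$, some element of the ball agrees with $\tilde U$ on $(0,\tau)$. By causality, all its iterates under the contraction do too, and they converge to $U$. Hence $\tilde U=U$ on $(0,\tau)$. After decreasing $\delta_0$, we can repeat this argument from any time at which the two solutions agree. This proves uniqueness.
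\end{proof}

We decrease $\delta_1$ so that, by \eqref{sup} and Theorem \ref{lwp}, every solution with $\|U\|_{X_N}\le\delta_1$ extends to $[0,N+1]$ and satisfies $\|U\|_{X_{N+1}}\le C_1\|U\|_{X_N}$, where $C_1\ge1$. We set $\theta_1=\delta_1/(2C_0C_1)$.

\begin{lemma}\label{cont}
Let $\|U_0\|\le\theta\le\theta_1$. Suppose that the solution exists on $[0,N]$ and that $\|PU(n)\|\le\theta$ for all integers $0\le n\le N$. Then it extends to $[0,N+1]$, and
\[
\|U\|_{X_{N+1}}\le C_1\|U\|_{X_N}\le2C_0C_1\theta\le\delta_1.
\]
\end{lemma}

\begin{proof}
The bound $\|U\|_{X_n}\le2C_0\theta$ holds for $n=0$. If it holds for some $n<N$, then $\|U\|_{X_{n+1}}\le\delta_1$. So \eqref{star} applies with $\tilde U=0$ and gives the bound for $n+1$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}(1) and Theorem \ref{main2}]
Let the parameters be arbitrary and let $\|U_0\|<\theta_1$. By Lemma \ref{cont}, there are two possibilities. Either the solution exists up to a finite time at which $\|PU\|=\theta_1$, or it is global with $\|PU(t)\|<\theta_1$ for all $t$. In the second case we call it \emph{trapped}.

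\emph{Step 1 -- Behavior of trapped solutions.}
A trapped solution has $\|U\|_{X_\infty}\le\delta_1$ by Lemma \ref{cont}, and $\int_0^\infty|a|^3<\infty$ by \eqref{star}. At each frequency the series $\sum d_n$ converges. Hence $|w(t)|_1\to0$, $\zeta(t)$ has a limit, and $\gamma h(t)\to0$ if $\xi\ne0$. By \eqref{sup} and dominated convergence, $U(t)$ converges in $Z$.

The limit of $a$ must be zero, so $h_-(t)\to0$ for $\xi\in\cC$ as well. Thus $PU(t)\to0$. The limiting upper surface is flat, and so is the limiting interface unless $\gamma_-\equiv0$, that is, unless $\rj=\sigma_-=0$.

Letting $N\to\infty$ in \eqref{star}, we find that any two trapped solutions satisfy
\begin{equation}\label{cone}
\|U-\tilde U\|_{X_\infty}\le C_0\|Q(U_0-\tilde U_0)\|.
\end{equation}
Since $s>1$, the Cauchy--Schwarz inequality in $\xi$ gives $\int_0^\infty\|u\|_{W^{1,\infty}}\ls\|u\|_{\ell^1\bE}$. So \eqref{cone} with $\tilde U=0$ implies \eqref{stable}. If $P=0$, every small solution is trapped, and Theorem \ref{main1}(1) is proved.

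In general, \eqref{cone} shows that on the set of trapped data, $PU_0$ is a Lipschitz function of $QU_0$. It remains to find a trapped solution for each small value of $QU_0$.

\emph{Step 2 -- A boundary value problem in time.}
The data whose solutions exist on $[0,N]$ with $\|U\|_{X_N}<\delta_1$ form an open subset of $Z$. Let $\mathcal{O}_N$ be its component containing $0$, and define the $C^1$ map
\[
\Psi_N:\mathcal{O}_N\to Z,\qquad\Psi_N(U_0)=QU_0+PU(N).
\]
By \eqref{star},
\begin{equation}\label{expand}
\|U_0-\tilde U_0\|\le\|U-\tilde U\|_{X_N}\le2C_0\|\Psi_N(U_0)-\Psi_N(\tilde U_0)\|.
\end{equation}
Hence the derivative of $\Psi_N$ is uniformly bounded below. At the origin it equals $Q+PS(N)$. At each frequency this is an injective operator that differs from the identity by an operator of rank at most one, so it is bijective. The range of $Q+PS(N)$ is therefore dense, and since it is closed it is all of $Z$. By the method of continuity, the derivative is invertible throughout $\mathcal{O}_N$. Thus $\Psi_N(\mathcal{O}_N)$ is open.

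This image is also relatively closed in the ball $\{\|y\|<\delta_1/(4C_0)\}$. Indeed, if a sequence of its points converges in that ball, then by \eqref{expand} the corresponding solutions converge in $X_N$ to a solution of norm at most $\delta_1/2$. So the image contains the whole ball. In particular, for small $\delta$ and each $y\in QZ$ with $\|y\|\le\delta$, there are solutions $U^N$ with
\[
QU^N(0)=y,\qquad PU^N(N)=0,\qquad\|U^N\|_{X_N}\le C_0\|y\|.
\]

\emph{Step 3 -- Passage to the limit.}
Fix $s'\in(1,s)$. By compact embedding, a subsequence of $U^N(0)=y+PU^N(0)$ converges in the phase space with index $s'$. If $\delta$ is small, all the states $U^N(n)$, $n\le N$, lie in the ball where Theorem \ref{lwp} applies with index $s'$. So the subsequence converges, with that index and on every bounded time interval, to a global solution $U$. By Fatou's lemma, $\|U\|_{X_\infty}\le C_0\|y\|$ with the original index $s$. For small $\delta$ this solution is trapped, and $QU(0)=y$. We set $\mathfrak{h}(y)=PU(0)$.
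\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\iota=\|U_0\|$, $\alpha=|a_0|\ls\iota$ and $\cI(t)=\int_0^t|a|^3$. We choose $\theta_0$ small, and then $\delta$ small compared with $\theta_0$. Since $\|PU\|\ls\|\eta_-\|_{L^2}$, Lemma \ref{cont} applies up to time $T$ with $\theta=C\theta_0$. For finite $t\le T$ and $N=\lfloor t\rfloor$, that lemma, \eqref{crit} and \eqref{star} give
\begin{equation}\label{c1}
\|U(t)\|\ls\|U\|_{X_{N+1}}\ls\iota+\cI(t)\ls\theta_0.
\end{equation}
Lemma \ref{amplitude}, applied on $[0,N+1]$ with $\tilde U=0$, then gives
\begin{equation}\label{c2}
\dot a=G(a)+R,\qquad\int_0^t|R|\ls(\iota+\cI(t))^2.
\end{equation}

By \eqref{c1}, the function $y=\iota+\cI$ satisfies $\dot y\ls y^3$, and $y(T)\gtrsim\theta_0$ if $T<\infty$. Hence $T\gtrsim\iota^{-2}-C\theta_0^{-2}$, which proves (1).

Now assume that $\iota^2\le c\alpha$ with $c$ small. By \eqref{mono} and \eqref{c2},
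\[
\alpha+C^{-1}\cI(t)-C(\iota+\cI(t))^2\le|a(t)|\le\alpha+C\cI(t)+C(\iota+\cI(t))^2.
\]
Since $\cI\ls\theta_0$, the squared terms can be absorbed, and we obtain
\begin{equation}\label{c3}
|a(t)|\asymp\alpha+\cI(t)\qquad\text{for }t\le T.
\end{equation}
So the positive function $\alpha+\cI$ has derivative comparable to its cube, and it stays bounded up to time $T$. It follows that $T<\infty$ and
\begin{equation}\label{c4}
T-t\ls|a(t)|^{-2}\qquad\text{for }0\le t\le T.
\end{equation}
By \eqref{c1} and \eqref{c3}, we also have $|a(T)|\gtrsim\theta_0$.

Finally, let $\iota^2/\alpha\to0$. This forces $\iota\to0$ and $\alpha\to0$. Fix $K>1$. Eventually there is a first time $t_K<T$ at which $|a|=K\alpha$, and $\alpha^2t_K\ls1$ by \eqref{c4}. On $[0,\alpha^2t_K]$, the rescaled amplitude $a^\sharp(\tau)=\alpha^{-1}a(\alpha^{-2}\tau)$ is bounded by $K$. By \eqref{c2} and \eqref{c3}, it satisfies
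\[
\Big|a^\sharp(\tau)-\frac{a_0}{\alpha}-\int_0^\tau G(a^\sharp)\Big|\ls\frac{(\iota+K\alpha)^2}{\alpha}\to0.
\]
Let $A$ solve \eqref{ode} with $A(0)=a_0/\alpha$. By Gronwall's inequality and continuation, $A$ exists on this interval and $A-a^\sharp\to0$ uniformly there. In particular $|A(\alpha^2t_K)|\ge K/2$ eventually, so the remaining lifespan of $A$ is $O(K^{-2})$. Together with \eqref{c4}, this gives
\[
0\le\alpha^2(T_{\rm b}(a_0)-t_K)\ls K^{-2},\qquad0\le\alpha^2(T-t_K)\ls K^{-2}.
\]
Since $\alpha^2T_{\rm b}(a_0)\asymp1$ and $K$ is arbitrary, $T/T_{\rm b}(a_0)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Suppose first that $\sigma_-=\sigma_c$. Choose $\xi_\star$ with $|\xi_\star|=1/L$, and let $a_\star=\cos(\xi_\star\cdot x')$. Then $a(U_0^\iota)=\iota(a_\star+o(1))$. The function $T_{\rm b}$ is continuous away from $0$, by continuous dependence for \eqref{ode} and the bound $T_{\rm b}(A)\ls|A|^{-2}$. So Theorem \ref{main3} gives $\iota^2T^\iota\to T_{\rm b}(a_\star)$. The identity $4\sin^3x=3\sin x-\sin3x$ shows that
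\[
G(a_\star)=\frac38m\sigma_c|\xi_\star|^4a_\star=\frac{3mg\rj}{8L^2}\,a_\star.
\]
Hence $T_{\rm b}(a_\star)=4L^2/(3mg\rj)$, as claimed.

Now suppose that $\sigma_-<\sigma_c$, and take $\Lambda$ and $\xi_\star$ from Theorem \ref{growth}. As long as the solution stays small, \eqref{quad} gives
\[
\|U(n)-S(n)U_0^\iota\|\ls\sum_{j<n}e^{\Lambda(n-j)}\|U(j)\|^2.
\]
By induction on $n$, there is a small $c_1>0$ such that, whenever $\iota e^{\Lambda n}\le c_1$, the solution exists on $[0,n+1]$ and
\[
\|U(n)\|\ls\iota e^{\Lambda n},\qquad\|U(n)-\iota S(n)U_\star\|\le(o(1)+Cc_1)\,\iota e^{\Lambda n},
\]
with constants independent of $c_1$. A change of variables shows that $\|\eta_-\|_{L^2}\asymp\|\zeta_{-,3}\|_{L^2}$. After decreasing $c_1$, we deduce from Theorem \ref{growth} that
\[
\|\eta_-(n)\|_{L^2}\ge c\iota e^{\Lambda n}-C\iota,\qquad\|\eta_-(t)\|_{L^2}\le C\iota e^{\Lambda t}\quad\text{for }t\le n+1.
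\]
At the largest admissible $n$, and for small $\iota$, the first bound exceeds a constant $\theta_0>0$ that does not depend on $\iota$. The two bounds together give $T^\iota=\Lambda^{-1}\log(1/\iota)+O(1)$.
\end{proof}

\appendix

\section{Analytic tools}

\subsection{Quoted estimates}

We use three known results on the slab. Applying each to a single Fourier mode gives a version that is uniform in $\xi$.

The first is Korn's inequality $\|u\|_{H^1}\ls\|\bD u\|_{L^2}$ for $u\in{}_0H^1$; see \cite[Lemma 2.7]{B1} and the appendix of \cite{WT}.

The second is \cite[Theorem 3.1]{WTK}. For $f\in L^2$ and $\psi_\pm\in H^{1/2}(\Sigma_\pm)$, the problem
\[
-\mu\Delta w+\nabla p=f,\quad\diverge w=0\ \text{ in }\Omega_\pm,\qquad\{pI-\mu\bD w\}e_3=\psi\ \text{ on }\Sigma_\pm
\]
has a unique solution with $w\in{}_0H^1\cap H^2(\Omega_\pm)$ and $p\in H^1(\Omega_\pm)$, bounded in these norms by the data. By Korn's inequality, $w$ is also the unique weak solution. For one mode the estimate reads
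\begin{equation}\label{elliptic}
|w|_2+|p|_1\ls|f|_0+k^{1/2}|\psi|.
\end{equation}

The third is the parabolic trace theorem \cite[Chapter 4, Section 2]{LM}. The space $L^2(I;H^2(\Omega_\pm))\cap H^1(I;L^2(\Omega_\pm))$ embeds in $C(\bar I;H^1(\Omega_\pm))$, and the boundary trace of the gradient maps it boundedly to $L^2(I;H^{1/2})\cap H^{1/4}(I;L^2)$. Together with $\|f\|_{L^\infty}\ls k^{-1/2}|f|_1$, this gives, for traces from either side,
\begin{equation}\label{traces}
\sup_I|u|_1+|\nabla u(z_\pm)|_\bG+|u(z_\pm)|_\bK\ls|u|_\bE.
\end{equation}

\subsection{Products}

We write $\mathbb{A}_1\cdot\mathbb{A}_2\subset\mathbb{A}_3$ if $|f_1f_2|_{\mathbb{A}_3}\ls|f_1|_{\mathbb{A}_1}|f_2|_{\mathbb{A}_2}$ uniformly in $\xi_1,\xi_2$, where $f_1$, $f_2$ and $f_1f_2$ are measured at the frequencies $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$.

\begin{lemma}\label{products}
We have $\bM_1\cdot\mathbb{A}\subset\mathbb{A}$ for $\mathbb{A}\in\{\bL_0,\bL_1,\bM_0,\bM_1,\bG\}$, where for $\bG$ the first factor is evaluated at $z_\pm$. We also have $\bK\cdot\bK\subset\bK$ and $|f\nabla u|_{\bL_0}\ls|f|_{\bL_1}|u|_\bE$. Each such rule implies
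\[
\|f_1f_2\|_{\ell^q\mathbb{A}_3}\ls\|f_1\|_{\ell^\infty\mathbb{A}_1}\|f_2\|_{\ell^q\mathbb{A}_2}\qquad\text{for }q\in\{1,\infty\}.
\]
\end{lemma}

\begin{proof}
Write $k_1,k_2,k_3$ for the weights at the three frequencies. Then $k_3\le k_1+k_2$ and $k_3\le k_1k_2$. The Leibniz rule and the bound $\|f\|_{L^\infty}\ls k^{-1/2}|f|_1$ give $|f_1f_2|_j\ls|f_1|_1|f_2|_j$ for $j=0,1$. Since $H^1(I)\subset L^\infty(I)$, the rules for $\bL_j$ and $\bM_j$ follow.

For $\bG$, note that $k_1^{1/2}\|f_1(z_\pm)\|_{H^1(I)}\ls|f_1|_{\bM_1}$, and that $H^1(I)$ multiplies $H^{1/4}(I)$ by interpolation. The rule for $\bK$ follows from $k_3^{3/2}\ls k_1^{3/2}+k_2^{3/2}$. For $f\nabla u$, place $f$ in $L^2_tL^\infty_{x_3}$ and $\nabla u$ in $L^\infty_tL^2_{x_3}$, using \eqref{traces}.

For the last claim, apply the rule on each $I_n$ and take the $\ell^q$ norm in $n$. The result is a convolution in $\xi$. Since $s>1$, the weighted space $\ell^2(k^{2s})$ embeds in $\ell^1$. It is therefore a convolution algebra, by $k_3^s\ls k_1^s+k_2^s$ and Young's inequality.
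\end{proof}

\subsection{A right inverse of the divergence}

\begin{lemma}\label{Blemma}
There is a real linear operator $\cB:L^2\to{}_0H^1$, acting on each frequency separately, such that $\diverge\cB f=f$ and
\[
|\cB f|_{j+1}\ls|f|_j\quad(j=0,1),\qquad|\cB\diverge u|_0\ls|u|_0\quad\text{for }u\in{}_0H^1.
\]
\end{lemma}

\begin{proof}
Solve $(\partial_3^2-|\xi|^2)\psi=f$ on $(-b,1)$ with $\psi(1)=\partial_3\psi(-b)=0$. The energy identity and the equation give $|\psi|_{j+2}\ls|f|_j$ for $j=0,1$. If $f=\diverge u$ with $u\in{}_0H^1$, an integration by parts in the energy identity gives $|\psi|_1\ls|u|_0$. With $\vartheta=(x_3+b)e^{-k(x_3+b)}$, set
\[
\cB f=\nabla\psi-\psi(-b)\,(i\xi\,\partial_3\vartheta,\ |\xi|^2\vartheta).
\]
The second term is divergence free and cancels the first at $x_3=-b$. For $j=0,1,2$, its $|\cdot|_j$ norm is at most $Ck^{j+1/2}|\psi(-b)|\ls|\psi|_{j+1}$. The stated bounds follow.
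\end{proof}

\end{document}
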